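\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\kk}{\mathbf k}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r^{\mathbb L}}
\newcommand{\e}{\mathbf e}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
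\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\Reg}{\mathbf{reg}_B}
\newcommand{\Rreg}{\textup{\textbf{res-reg}}}
\newcommand{\Lreg}{\textup{\textbf{fiber-reg}}}
\newcommand{\aB}{\mathfrak a_B^*}
\newcommand{\aV}{\mathfrak a_{\mathbb V}^*}
\newcommand{\aF}{\mathfrak a_{\mathbb F}^*}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[H\`a's bounds for multigraded regularity]{A short proof of H\`a's bounds for multigraded regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For modules over the coordinate ring of a product of projective spaces, H\`a bounded multigraded regularity from below by means of the resolution regularity vector, and from above by means of fiber $a^*$-invariants. We obtain the lower bound by summing one set of inequalities and the upper bound by rewriting a fraction. The second argument gives a stronger bound, which H\`a had asked for. The first reveals that the lower bound, as originally stated, can fail on its boundary for modules with irrelevant torsion. We determine exactly which points have to be removed.
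\end{abstract}
\maketitle

\section{Introduction}

\subsection{Objective.}
Over a standard graded polynomial ring, local cohomology and the minimal free resolution compute the same Castelnuovo--Mumford regularity. For a multigrading they lead to two different invariants. The first was developed by Hoffman and Wang \cite{hw} and by Maclagan and Smith \cite{ms}, the second by Aramova, Crona and De Negri \cite{acn} and by Sidman and Van Tuyl \cite{sv}.

To recall them, let $S$ be the $\NN^k$-graded coordinate ring of $X=\PP^{N_1}\times\dots\times\PP^{N_k}$ over a field $\kk$, where $k\ge2$ and all $N_l\ge1$. The variables of the $l$th factor have degree $\e_l$ and generate an ideal $\M_l$. The irrelevant ideal is $B=\bigcap_l\M_l=\prod_l\M_l$. Throughout, $F$ is a nonzero finitely generated $\ZZ^k$-graded $S$-module. Vectors are compared coordinatewise, $\one=(1,\dots,1)$, and $|\p|=\sum_l p_l$.

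\begin{defn}\label{def-reg}
The \emph{multigraded regularity} $\Reg(F)$ consists of the vectors $\m\in\ZZ^k$ such that
\begin{enumerate}
\item[(a)] $H^i_B(F)_\n=0$ whenever $i\ge1$ and $\n\ge\m-\p$ for some $\p\in\NN^k$ with $|\p|=i-1$;
\item[(b)] $H^0_B(F)_\n=0$ whenever $\n\ge\m+\e_j$ for some $j$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $\GG: 0\to G_\delta\to\dots\to G_0$ be the minimal graded free resolution of $F$, so that $\delta$ is its projective dimension. Call $\bc$ a \emph{shift} of $G_t$ if $S(-\bc)$ is a summand of $G_t$. The \emph{resolution regularity vector} $\brho=\Rreg(F)$ is the least vector such that $\bc\le\brho+t\one$ for all $t$ and all shifts $\bc$ of $G_t$.
\end{defn}

Put
\[
U(F)=\bigcup_{\q\in\NN^k,\ |\q|=\delta}\big(\brho+\delta\one-\q+\NN^k\big).
\]
The main theorem of H\`a's paper \cite[Theorem 4.2.1]{ha} asserts that
\begin{equation}\label{ha-bound}
U(F)\ \subseteq\ \Reg(F)\ \subseteq\ \br(F)+\NN^k.
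\end{equation}
The vector $\br(F)$ is built from the fiber invariants $a^i_{[l]}(F)$, which are recalled in \S\ref{fiber-subsec}. Our aim is a short and self-contained proof of these bounds.

\subsection{Results and techniques.}
One correction is unavoidable: the left inclusion in \eqref{ha-bound} is false for $F=S/(x_0y_1,x_1y_0)$ on $\PP^1\times\PP^1$ (Example \ref{counter}). Theorem \ref{main} proves every instance of \eqref{ha-bound} that is true. The left inclusion holds whenever $H^0_B(F)=0$, and for arbitrary $F$ we have
\begin{gather*}
U(F)\cap\Reg(F)=\big\{\m\in U(F)\ \big|\ m_l>a^0_{[l]}(F)\text{ for all }l\big\},\\
\Reg(F)\subseteq\Lreg(F)+\NN^k\subseteq\br(F)+\NN^k.
\end{gather*}
The bound by the fiber regularity vector $\Lreg(F)$ appears in \cite{ha} only for Cohen--Macaulay modules. The general case answers \cite[Question 4.2.8]{ha}.

H\`a's proof of the upper bound, the only one we have found in the literature, uses higher direct images under the projections of $X$, the Leray spectral sequence, and asymptotic vanishing and global generation. We replace all of this by the observation that $B$ and $\M_l$ become equal once a variable from each other factor is inverted. The modules that define the fiber invariants are then localizations of the modules $H^i_B(F)$, and the bound follows on multiplying numerator and denominator by a monomial. Each $i$ is treated separately, which is why the conclusion is stronger. That local cohomology commutes with localization is classical, and is used in this setting in \cite[\S3.3]{ha} and \cite[\S3]{ch}. Chardin and Holanda \cite{chh} compare supports of cohomology with respect to $B$ and to $\M_l$ by spectral sequences, after taking the union over all $i$. An upper bound of another kind, for faithful modules, is given in \cite{bcs2}.

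The lower bound has a longer history. H\`a uses several coarsenings of the grading and a double induction on Mayer--Vietoris sequences. Sidman and Van Tuyl \cite[Proposition 2.2]{sv} obtain a version with $|\q|=\delta-1$ from the regularity estimates for complexes in \cite[\S7]{ms}. When $H^0_B(F)=0$, a sharper bound follows from the work of Bruce, Cranton Heller and Sayrafi on resolutions of truncations \cite[Theorems A and C]{bcs1}. Our starting point, Lemma \ref{witness}, is not new: it combines the K\"unneth formula with the dimension shifting behind \cite[Theorem 7.2]{ms} and \cite[Theorem 3.11]{bc}. What we add is that a single summation finishes the proof and also locates the exceptional points.

\subsection{Outline of the paper.}
Section \ref{prelim-sec} lists the textbook facts that we use. Section \ref{a-sec} contains two lemmas and deduces from them H\`a's bounds for the multigraded $a^*$-invariant. Section \ref{reg-sec} proves the main theorem, gives the counterexample, and recovers H\`a's vanishing theorems for other ideals. The proof of the main theorem does not use \S\ref{abound-subsec} or \S\ref{other-subsec}.

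\section{Preliminaries}\label{prelim-sec}

Set $d_l=N_l+1$, $\bd=(d_1,\dots,d_k)$ and $\M=\sum_l\M_l$. The supremum of the empty set is $-\infty$. The notation $\bv+\NN^k$ means $\{\m\in\ZZ^k\mid\m\ge\bv\}$, also when $\bv$ has entries $-\infty$.

We use the long exact sequence of local cohomology, its computation by the \v{C}ech complex, and the fact that it commutes with localization \cite{bs}. We also need the following three facts.
\begin{enumerate}
\item[(F1)] For $j\ge2$ one has $H^j_B(S)_\n\cong H^{j-1}(X,\OO_X(\n))$ \cite{ems}. For $j\le 1$ one has $H^j_B(S)=0$, since $B$ has grade at least $2$.
\item[(F2)] (K\"unneth formula \cite{stacks}.) For quasi-coherent sheaves $\mathcal F,\mathcal G$ on $\kk$-varieties $Y,Z$, the external product gives
\[
H^*(Y\times Z,\mathcal F\boxtimes\mathcal G)\cong H^*(Y,\mathcal F)\otimes_\kk H^*(Z,\mathcal G).
\]
\item[(F3)] If $j>0$ and $H^j(\PP^N,\OO(n))\neq0$, then $j=N$ and $n\le-N-1$ \cite[Theorem III.5.1]{har}.
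\end{enumerate}

\section{Local cohomology and $a^*$-invariants}\label{a-sec}

This section relates $H^i_B(F)$ first to the shifts in a free resolution and then to the fiber invariants.

\subsection{Shifts in a free resolution.}
The first lemma holds for $k=1$ as well, and the resolution need not be minimal.

\begin{lemma}\label{witness}
Let $G_\bullet$ be a finite graded free resolution of $F$. If $H^i_B(F)_\n\neq0$, then there are an integer $t\ge0$, a shift $\bc$ of $G_t$ and a nonempty set $I\subseteq\{1,\dots,k\}$ such that
\[
\sum_{l\in I}N_l=i+t-1\qquad\text{and}\qquad n_l\le c_l-N_l-1\ \text{ for all }l\in I.
\]
\end{lemma}

\begin{proof}
Split the resolution into exact sequences $0\to F_{t+1}\to G_t\to F_t\to0$ with $F_0=F$. Take the largest $t$ with $H^{i+t}_B(F_t)_\n\ne0$. By the long exact sequence, $H^{i+t}_B(G_t)_\n\neq0$, so $H^{i+t}_B(S)_{\n-\bc}\neq0$ for some shift $\bc$ of $G_t$. By (F1) and (F2), there are $j_1,\dots,j_k\ge0$ with sum $i+t-1>0$ such that $H^{j_l}(\PP^{N_l},\OO(n_l-c_l))\ne0$ for every $l$. Take $I=\{l\mid j_l>0\}$ and apply (F3).
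\end{proof}

\subsection{Fiber $a^*$-invariant.}\label{fiber-subsec}
Fix $l$. Let $S^{[l]}\subseteq S$ be the coordinate ring of $\prod_{j\ne l}\PP^{N_j}$, with irrelevant ideal $B^{[l]}$. A homogeneous prime $\pp\subseteq S^{[l]}$ is \emph{relevant} if $B^{[l]}\not\subseteq\pp$. For such a prime we can choose, for each $j\neq l$, a variable $y_j\notin\pp$ of degree $\e_j$. Let $T$ be the set of homogeneous elements of $S^{[l]}\setminus\pp$. For a $\ZZ^k$-graded $S$-module $M$, put
\[
M_{(\pp)}=\bigoplus_{a\in\ZZ}(T^{-1}M)_{a\e_l}.
\]
This is a $\ZZ$-graded module over $S_{(\pp)}$, and the ideal $S_{(\pp)+}$ is generated by the variables of degree $\e_l$.

\begin{defn}[{\cite[\S3.3 and \S4.2]{ha}}]
For $i\ge0$, let
\[
a^i_{[l]}(F)=\sup\big\{a\ \big|\ H^i_{S_{(\pp)+}}(F_{(\pp)})_a\neq0\text{ for some relevant }\pp\subseteq S^{[l]}\big\}.
\]
Let $r_l$ be the least $i$ at which $a^i_{[l]}(F)$ is largest. The vectors $\aF(F)$, $\br(F)$ and $\Lreg(F)$ have as their respective $l$th coordinates
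\[
\max_i a^i_{[l]}(F),\qquad a^{r_l}_{[l]}(F)+r_l,\qquad \max_i\big(a^i_{[l]}(F)+i\big).
\]
In particular, $\Lreg(F)\ge\br(F)$.
\end{defn}

\begin{remark}
Relevance is not mentioned in \cite[Definition 3.3.1]{ha}, but the proofs there take $\pp$ to be a point of $\prod_{j\neq l}\PP^{N_j}$. This reading is necessary. Otherwise $F=\kk$ would have $\br(F)=\zero$, although $\Reg(\kk)$ contains every vector with a positive coordinate.
\end{remark}

\begin{lemma}\label{fraction}
For every relevant prime $\pp\subseteq S^{[l]}$ and every $i\ge0$, there is a graded isomorphism
\begin{equation}\label{local}
H^i_{S_{(\pp)+}}(F_{(\pp)})\cong H^i_B(F)_{(\pp)}.
\end{equation}
If $H^i_B(F)_\n=0$ for all $\n\ge\bv$, where $\bv\in\ZZ^k$, then $a^i_{[l]}(F)<v_l$.
\end{lemma}

\begin{proof}
The monomial $y=\prod_{j\ne l}y_j$ lies in $T$, and $y\M_l\subseteq B\subseteq\M_l$. Hence $T^{-1}B=T^{-1}\M_l$, and $T^{-1}H^i_B(F)$ is computed by the \v{C}ech complex of $T^{-1}F$ on the variables of degree $\e_l$. Taking the part in degrees $\ZZ\e_l$ gives \eqref{local}.

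An element of $H^i_B(F)_{(\pp)}$ of degree $a\ge v_l$ is a fraction $h/s$, where $s\in T$ and $h\in H^i_B(F)_\n$ with $n_l=a$. For large $u$ we have $\deg(y^uh)\ge\bv$, so $h/s=y^uh/y^us=0$.
\end{proof}

\subsection{Bounds for the multigraded $a^*$-invariant.}\label{abound-subsec}
Let $\aB(F)$ be the set of $\bv\in\ZZ^k$ such that $H^i_B(F)_\n=0$ for all $i$ and all $\n\ge\bv+\one$. Let $\aV(F)$ be the coordinatewise supremum of the degrees in which some $H^i_\M(F)$ is nonzero. As a first application of the two lemmas we recover \cite[Theorem 3.4.1]{ha}; compare also \cite{chh}.

\begin{theorem}\label{abound}
We have $\aV(F)+\NN^k\subseteq\aB(F)\subseteq\aF(F)+\NN^k$.
\end{theorem}

\begin{proof}
The right inclusion is Lemma \ref{fraction} applied to $\bv+\one$. By Lemma \ref{witness}, the left inclusion follows if every shift $\bc$ in the minimal resolution $\GG$ satisfies
\begin{equation}\label{shift}
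\bc-\bd\le\aV(F).
\end{equation}
We may assume that $\bc$ is maximal among all shifts in $\GG$. Let $g\in G_t$ be a basis vector of degree $\bc$, and consider its dual $g^*$ in the complex $\Hom_S(\GG,S)$. The differentials have entries in $\M$, so $g^*$ is not a coboundary, and it is a cocycle by the maximality of $\bc$. Thus $\Ext^t_S(F,S)_{-\bc}\neq0$. By graded local duality \cite[Chapter 14]{bs}, this space is dual to $H^{|\bd|-t}_\M(F)_{\bc-\bd}$, which proves \eqref{shift}.
\end{proof}

\section{Multigraded regularity and the resolution}\label{reg-sec}

We now test the points of $U(F)$ against Definition \ref{def-reg} and prove the main theorem.

\subsection{A vanishing theorem.}
Condition (a) holds at every point of $U(F)$, and condition (b) can fail in only one way.

\begin{theorem}\label{vanishing}
Let $\m\in U(F)$.
\begin{enumerate}
\item Condition \textup{(a)} of Definition \ref{def-reg} holds for $\m$.
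\item If $\n\ge\m$ and $H^0_B(F)_\n\neq0$, then there is an $l$ such that $n_l=m_l=\rho_l$ and $n_j\ge\rho_j+\delta$ for all $j\neq l$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\q\in\NN^k$ with $|\q|=\delta$ and $\m\ge\brho+\delta\one-\q$. Suppose that $H^i_B(F)_\n\neq0$, where $\n\ge\m-\p$ and $\p\in\NN^k$. Lemma \ref{witness}, applied to $\GG$, gives $t\le\delta$ and $I\ne\emptyset$ such that $\sum_{l\in I}N_l=i+t-1$ and
\begin{equation}\label{key}
\delta-q_l-p_l\ \le\ n_l-\rho_l\ \le\ t-1-N_l\qquad(l\in I).
\end{equation}
Summing over $I$ yields
\[
\delta(|I|-1)-|\p|\ \le\ (t-1)(|I|-1)-i.
\]
Since $t\le\delta$, it follows that $|\p|\ge i+|I|-1$. This excludes $|\p|=i-1$ and proves (1).

For (2), take $i=0$ and $\p=\zero$. Then $I=\{l\}$ for some $l$, and $N_l=t-1$. Now \eqref{key} gives $0\le\delta-q_l\le m_l-\rho_l\le n_l-\rho_l\le0$. Hence $n_l=m_l=\rho_l$ and $\q=\delta\e_l$, so that $n_j\ge\rho_j+\delta$ for $j\ne l$.
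\end{proof}

\subsection{Bounds for multigraded regularity.}
Parts (1) and (2) below are the two inclusions of \eqref{ha-bound}. Part (3) gives the exact form of the left inclusion in the presence of $B$-torsion.

\begin{theorem}\label{main}
Let $F$ be a nonzero finitely generated $\ZZ^k$-graded $S$-module.
\begin{enumerate}
\item Every $\m\in\Reg(F)$ satisfies $m_l\ge a^i_{[l]}(F)+\max\{i,1\}$ for all $i$ and $l$. Consequently,
\[
\Reg(F)\subseteq\Lreg(F)+\NN^k\subseteq\br(F)+\NN^k.
\]
\item If $H^0_B(F)=0$, then $U(F)\subseteq\Reg(F)$.
\item In general, a point $\m\in U(F)$ lies in $\Reg(F)$ if and only if $m_l>a^0_{[l]}(F)$ for all $l$. In particular, $U(F)\subseteq\Reg(F)$ if and only if $\rho_l>a^0_{[l]}(F)$ for all $l$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{fraction} with $\bv=\m-(i-1)\e_l$ if $i\ge1$, and with $\bv=\m+\e_j$ for some $j\neq l$ if $i=0$.

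(2) Condition (a) holds by Theorem \ref{vanishing}(1), and condition (b) holds by hypothesis.

(3) The inequalities are necessary by (1). Conversely, let $\m\in U(F)\setminus\Reg(F)$. By Theorem \ref{vanishing}, there are $0\ne h\in H^0_B(F)_\n$ and an index $l$ with $n_l=m_l$ and $n_j\ge\rho_j+\delta$ for $j\neq l$. We show that $a^0_{[l]}(F)\ge m_l$.

Let $F'$ be the $S^{[l]}$-module formed by the graded pieces of $F$ whose $l$th degree is $m_l$. The same pieces of $\GG$ form a free resolution of $F'$ over $S^{[l]}$. Its shifts are obtained from shifts of $\GG$ by deleting the $l$th coordinate. If a power of $B^{[l]}$ killed $h\in F'$, then Lemma \ref{witness} over $S^{[l]}$ would give $t\le\delta$ and $j\neq l$ with $n_j<\rho_j+t$, which is impossible. So some minimal prime $\pp$ of the homogeneous ideal $\Ann_{S^{[l]}}(h)$ is relevant. Then $h\prod_{j\neq l}y_j^{-n_j}$ is a nonzero element of $H^0_B(F)_{(\pp)}$ of degree $m_l$, and \eqref{local} gives $a^0_{[l]}(F)\ge m_l$.

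The last assertion follows because $\rho_l$ is the least value of $m_l$ on $U(F)$.
\end{proof}

\begin{example}\label{counter}
On $\PP^1\times\PP^1$, let $S=\kk[x_0,x_1,y_0,y_1]$ and $F=S/(x_0y_1,x_1y_0)$. The minimal resolution is the Koszul complex
\[
0\to S(-2,-2)\to S(-1,-1)^2\to S.
\]
Thus $\brho=\zero$, $\delta=2$ and $(0,2)\in U(F)$. The class of $y_0^2y_1$ is nonzero and is killed by $x_0$ and $x_1$. Hence $H^0_B(F)_{(0,3)}\neq0$ and $(0,2)\notin\Reg(F)$, contrary to \eqref{ha-bound}. The discrepancy goes back to the case $i=0$ of \cite[Lemma 4.1.2]{ha}, whose proof covers a shift by $\e_l$ but not a shift by $\e_j$ with $j\neq l$.
\end{example}

\begin{remark}
By Theorem \ref{vanishing}, every $\m\in U(F)$ with $\m\ge\brho+\one$ lies in $\Reg(F)$, whatever the torsion of $F$. Moreover, the integer $t$ in Lemma \ref{witness} is at most $\dim X+1$. The proofs above therefore remain valid when $\delta$ is replaced by $\min\{\delta,\dim X+1\}$ in the definition of $U(F)$. These two observations recover \cite[Proposition 2.2]{sv}.
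\end{remark}

\subsection{Other multigraded ideals.}\label{other-subsec}
H\`a reaches his lower bounds through vanishing theorems for a larger family of ideals. We have not needed them, but they follow in the same way. The next statement contains \cite[Theorem 3.2.6]{ha} and the case $i\ge1$ of \cite[Theorem 4.1.4]{ha}. The case $i=0$ of the latter fails by Example \ref{counter}.

\begin{theorem}
Let $P_1,\dots,P_r$ be pairwise disjoint nonempty subsets of $\{1,\dots,k\}$, where $r\ge1$, and let $\bb=\bigcap_{a=1}^r\sum_{l\in P_a}\M_l$. Then $H^i_\bb(F)_\n=0$ in each of the following cases:
\begin{enumerate}
\item $\n\ge\aV(F)+\one$;
\item $i\ge1$ and $\n\ge\m-\p$, where $\m\in U(F)$, $\p\in\NN^k$ and $|\p|=i-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety $W=\Spec S\setminus V(\bb)$ is the product of an affine space and $r$ punctured affine spaces, each of dimension at least $2$. We have $H^j_\bb(S)=0$ for $j\le1$ and $H^j_\bb(S)=H^{j-1}(W,\OO_W)$ for $j\ge2$. The higher cohomology of the structure sheaf of $\mathbb A^u\setminus\{0\}$ lies in cohomological degree $u-1$, and is spanned by the Laurent monomials with all exponents negative.

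By (F2), if $H^j_\bb(S)_\bv\ne0$, then there is a union $I$ of $s\ge1$ of the sets $P_a$ such that $j-1=\sum_{l\in I}d_l-s$ and $v_l\le-d_l$ for $l\in I$. Suppose now that $H^i_\bb(F)_\n\ne0$. The proof of Lemma \ref{witness} gives a shift $\bc$ of some $G_t$ in $\GG$ and a nonempty set $I$ with
\[
i+t\le\sum_{l\in I}d_l\qquad\text{and}\qquad n_l\le c_l-d_l\ \text{ for }l\in I.
\]
In case (1) this contradicts \eqref{shift}. In case (2), summing over $I$ gives
\[
\delta(|I|-1)-(i-1)\le\sum_{l\in I}(n_l-\rho_l)\le t(|I|-1)-i,
\]
which contradicts $t\le\delta$.
\end{proof}

\end{document}
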